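\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\db}{\partial_b}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Essential normality by a number operator]{Essential normality of quotient submodules by means of a number operator}
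\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A13; Secondary 46H25; 47B35; 32T15.}
\keywords{Hilbert module; Essential normality; Generalized Toeplitz operator; Number operator; Antisymmetric sum.}

\begin{abstract}
We give a short proof of Ding's theorem on the $p$-essential normality of Bergman-Sobolev quotient submodules over strongly pseudoconvex finite manifolds with Property (S). The proof uses neither resolution of singularities nor restriction operators. It replaces the projection onto the quotient by a polynomial in a single generalized Toeplitz operator on the ambient boundary. One assertion of the original theorem is false, namely the Schatten exponent for antisymmetric sums whose length is at least two and less than the dimension of the subvariety. In that range we give a counterexample and prove the optimal exponent.
\end{abstract}
\maketitle

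\section{Introduction}

The geometric Arveson-Douglas Conjecture \cite{Arv05,Dou06} predicts that the quotient submodule determined by a variety is $p$-essentially normal once $p$ exceeds the dimension of the variety. Engli\v{s} and Eschmeier \cite{EE15} proved it for submanifolds transversal to a strongly pseudoconvex boundary and for cones that are smooth off the origin. Varieties in the ball with interior singularities were studied in \cite{DTY16,DW17,WX19,Xia24}. Ding \cite{Din24} treated all Bergman-Sobolev spaces and all subvarieties that are smooth and transversal at a strongly pseudoconvex boundary, and he also estimated antisymmetric sums. Very recently the conjecture was proved for homogeneous submodules of the Drury-Arveson space \cite{BD26,DFT26a} and for polynomial submodules on the ball \cite{DFT26b}. These results allow singularities on the sphere. They do not contain Ding's theorem, which concerns other domains, analytic subvarieties and higher antisymmetric sums.

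The purpose of this paper is to give a simpler proof of Ding's theorem. Let $W$ be a complex manifold of dimension $d$ and let $\Omega\Subset W$ be a domain with smooth strongly pseudoconvex boundary. One calls $(W,\Omega)$ a strongly pseudoconvex finite manifold. The next two definitions come from \cite{Din24}.

\begin{defi}
The pair $(W,\Omega)$ has Property (S) if $W$ is a proper modification $\iota:W\to\breve W$ of a Stein manifold along finitely many points, with $\iota$ biholomorphic near $\partial\Omega$.
\end{defi}

Let $\cO(\Ob)$ be the algebra of functions holomorphic near $\Ob$. For $s\in\mathbb R$, let $\cO^s(\Ob)$ be the Bergman-Sobolev space with its canonical norm (see Section \ref{s:toe}). Given an analytic subvariety $V$ of a neighborhood of $\Ob$, let $M_V\subset\cO^s(\Ob)$ consist of the functions vanishing on $V\cap\Omega$. Write $S_f$ for the compression to $M_V^\perp$ of multiplication by $f\in\cO(\Ob)$. The antisymmetric sum of operators $A_1,\dots,A_k$ is
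\[
[A_1,\dots,A_k]=\sum_\tau\sgn(\tau)A_{\tau(1)}\cdots A_{\tau(k)},
\]
where $\tau$ runs over all permutations.

\begin{defi}
The quotient submodule $M_V^\perp$ is $(p;l)$-essentially normal if
\begin{equation}\label{anti}
[S_{f_1},S_{g_1}^*,\dots,S_{f_l},S_{g_l}^*]
\end{equation}
lies in the Schatten class $\cL^p$ for all $f_i,g_i\in\cO(\Ob)$.
\end{defi}

Let $(V\cap\Omega)^+$ be the union of the noncompact irreducible components of $V\cap\Omega$. Throughout, $n=\dim_\C(V\cap\Omega)^+$, and $n=0$ if this set is empty.

\begin{thm}\label{main}
Let $(W,\Omega)$ have Property (S), and let $V$ be smooth on $\partial\Omega$ and transversal to $\partial\Omega$. For every $s\in\mathbb R$, the quotient submodule $M_V^\perp\subset\cO^s(\Ob)$ has the following properties.

(1) It is $(p;1)$-essentially normal for all $p>n$.

(2) For $l\ge1$, it is $(p;l)$-essentially normal for all
\[
p>\begin{cases} n/(l+1),& l\ge n;\\ n/l,& l<n.\end{cases}
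\]
In particular, \eqref{anti} is of trace class if $l\ge n$. Its trace is zero if $l>n$.
\end{thm}

This contains every assertion of \cite[Theorem 1.4]{Din24} except one. The exponent $n/(l+1)$ is claimed there for all $l\ge2$. \emph{That claim is false when $2\le l<n$.} Proposition \ref{example} shows that the exponent $n/l$ cannot be improved, even for a linear subspace and the Hardy space of the ball. Our comments on \cite{Din24} refer to the arXiv text, and we have not compared it with the journal version. The applications given there use only the assertions that are true.

\begin{cor}
If $\Omega\subset\C^d$ is a bounded smooth strongly pseudoconvex domain and $V$ is as above, then Theorem \ref{main} holds with $n=\dim_\C(V\cap\Omega)$.
\end{cor}

The proof in \cite{Din24} resolves $V$ by Hironaka's theorem and follows the norms through each blowing-up. It then moves the problem to the boundaries of the resolved components. That step needs the restriction theorem of \cite{EE15}, which composes Fourier integral operators with complex phase, and Weyl's law on those boundaries. We use none of these steps. We keep only the symbol calculus of generalized Toeplitz operators on $\partial\Omega$ itself \cite{Bou79,BG81}, whose use in this problem is due to \cite{EE15}. To it we add Siu's theorem that division in an ideal preserves polynomial growth \cite{Siu70}. That theorem is qualitative, holds for arbitrary ideals, and involves no operator theory.

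The idea is as follows. Let $h_1,\dots,h_m$ generate the ideal of $V$. We regard multiplication by $h_j$ as a creation operator and $M_V^\perp$ as the vacuum. For a suitable matrix $G$, the operator $N=\sum h_iG_{ij}h_j^*$ counts factors $h_j$ to leading order. The product $(1-N)(1-N/2)\cdots(1-N/q)$ therefore acts like the projection onto $M_V^\perp$, and iteration makes the error as smooth as we wish. This gives a formula for products of compressions (Proposition \ref{product}), from which the theorem follows.

Several ingredients have precedents. Counting one order of vanishing as half a derivative goes back to Boutet de Monvel \cite{Bou74}. Writing a projection as a product of linear factors is a classical device \cite{Low64}. The link between division and essential normality is due to Shalit \cite{Sha11}; his criterion needs a sharp division estimate, whereas any finite loss of derivatives suffices here. Division with bounds also appears, within compactness arguments, in \cite{BD26,DFT26b}. The algebra of antisymmetric sums is that of Helton and Howe \cite{HH75}, and is used in the same way in \cite{Din24}.

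Section 2 collects the background. Section 3 constructs the number operator, Section 4 proves Theorem \ref{main}, and Section 5 gives the counterexample.

\section{Preliminaries}

\subsection{Bergman-Sobolev spaces and generalized Toeplitz operators}\label{s:toe}
Put $X=\partial\Omega$, let $\rho$ be a defining function, and let $\nu=\operatorname{Im}\partial\rho|_X$. Taking boundary values identifies $\cO^t(\Ob)$ with the closure of $\cO(\Ob)$ in the Sobolev space of order $t-\frac12$ on $X$. Let $\Pi$ be the Szeg\H{o} projection. Denote by $\cT^a$ the space of operators $\Pi A\Pi$, where $A$ is a classical pseudodifferential operator of order $a$ on $X$. We write $f\in\cT^0$ also for multiplication by $f\in\cO(\Ob)$, and $\db f(x)$ for the restriction of $df$ to $T^{1,0}_xX$. We use the following standard facts \cite{Bou79,BG81}; see also \cite[Section 2]{EE15}, \cite{EZ10} for (P3), and \cite[Proposition 16]{Eng08} for (P4).

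\begin{enumerate}
\item[(P1)] Elements of $\cT^a$ map $\cO^t(\Ob)$ boundedly into $\cO^{t-a}(\Ob)$. Moreover $\cT^a\cT^b\subset\cT^{a+b}$, and $\cT^a$ is closed under the $L^2(X)$-adjoint.
\item[(P2)] Evaluating the principal symbol of $A$ at $(x,\nu_x)$ defines a surjection $\sigma_a:\cT^a\to C^\infty(X)$ with kernel $\cT^{a-1}$. Symbols multiply under composition and are conjugated by adjoints. Hence $[\cT^a,\cT^b]\subset\cT^{a+b-1}$.
\item[(P3)] The symbol of a commutator is given by the Poisson bracket on the cone $\{t\nu_x:t>0\}$. In particular, for $f,g\in\cO(\Ob)$,
\[
\sigma_{-1}([g^*,f])(x)=(\db f,\db g)_x ,
\]
where $(\cdot,\cdot)_x$ is, up to a positive constant, the inner product dual to the Levi form on the $(d-1)$-dimensional space $(T_x^{1,0}X)^*$.
\item[(P4)] If $A\in\cT^a$, $a\neq0$, is positive, injective and elliptic, then $A^t\in\cT^{at}$ for all real $t$.
\end{enumerate}

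The canonical norm of $\cO^s(\Ob)$ is the $L^2(X)$-norm for $s=\frac12$. For other $s$ it is defined by the quadratic form of a positive elliptic element of $\cT^{2s-1}$ \cite[Section 3]{Din24}. By (P4) it therefore has the form
\begin{equation}\label{norm}
\|u\|=\|\Theta u\|_{L^2(X)},\qquad \Theta\in\cT^{s-1/2},\quad \Theta^{-1}\in\cT^{1/2-s}.
\end{equation}
We use nothing else about it. Let $H$ be $\cO^s(\Ob)$ with a norm \eqref{norm}. From now on adjoints are taken in $H$. They differ from $L^2(X)$-adjoints by conjugation with an invertible generalized Toeplitz operator, so (P1)--(P3) remain true.

Conjugating a positive injective elliptic element of $\cT^1$ by $\Theta$, we get a positive operator $\Lambda$ on $H$ with $\Lambda^t\in\cT^t$ for all $t$. Put
\[
H^t=\cO^{s+t}(\Ob),\qquad \|u\|_t=\|\Lambda^tu\|,\qquad H^\infty=\bigcap_tH^t .
\]
The algebra $\cT=\bigcup_{a\in\mathbb Z}\cT^a$ acts on $H^\infty$. By the Sobolev embeddings on $X$, for each $\varepsilon>0$ we have $\Lambda^{-t}\in\cL^\varepsilon$ when $t$ is large. The letter $c$ denotes positive constants.

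\subsection{Analytic subvarieties}
If $n=0$, then $V\cap\Omega$ is a finite union of compact connected analytic sets. Holomorphic functions are constant on each of them, so $M_V^\perp$ is finite dimensional and only the trace statement needs a word; it is proved at the end of Section 4. Assume until then that $n\ge1$. Put $Y=V\cap X$. By transversality, $n=\max_{x\in Y}\dim_xV$.

We may assume that $W$ is Stein. Indeed, the fibers of $\iota$ are connected and the nontrivial ones miss $X$, so $\Omega=\iota^{-1}(\iota(\Omega))$. By Remmert's theorem, $\iota(V)$ is analytic near $\iota(\Ob)$. Replacing $(W,\Omega,V)$ by its image under $\iota$ changes neither the holomorphic functions nor the geometry near $X$. Hence it changes none of $H$, $\cT$, $M_V$ and $n$.

Shrink $W$ to a Stein neighborhood of $\Ob$. By Cartan's Theorem A there is a row $h=(h_1,\dots,h_m)$ of holomorphic functions generating the ideal sheaf of $V$ near $\Ob$. By the same theorem and Oka's coherence theorem, there is a holomorphic matrix $R$ with $hR=0$ whose columns generate the sheaf of relations among the $h_j$ near $\Ob$. Let $\Gamma$ be the Gram matrix $\Gamma_{ji}=(\db h_i,\db h_j)$.

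\begin{lem}\label{geom}
Let $x\in Y$ and $k=d-\dim_xV$.

(1) The function $\rho$ and the real and imaginary parts of $k$ of the $h_j$ belong to a real coordinate system at $x$. Every smooth function on $X$ that vanishes on $Y$ has the form $\sum_j(h_ja_j+b_j\bar h_j)$ with $a_j,b_j\in C^\infty(X)$.

(2) The covectors $\db h_j(x)$ span a space of dimension $k$, and $\operatorname{Ker}\Gamma(x)=\operatorname{Ran}R(x)$.
\end{lem}

\begin{proof}
After renumbering, $h_1,\dots,h_k$ generate the ideal at $x$ and have independent differentials. Transversality says that $\partial\rho$ is not in the span of these differentials. This gives the coordinates. The rest of (1) follows from Taylor's formula and a partition of unity, since the $h_j$ have no common zero on $X\setminus Y$.

For the same reason, $\sum\xi_j\db h_j(x)=0$ if and only if $\sum\xi_jdh_j(x)=0$. This gives the dimension, and it shows that $\operatorname{Ran}R(x)\subset\operatorname{Ker}\Gamma(x)$. Conversely, let $\xi\in\operatorname{Ker}\Gamma(x)$ and write $\sum_j\xi_jh_j=\sum_{i\le k}a_ih_i$ near $x$. Differentiating gives $a_i(x)=0$. So $\xi$ is the value at $x$ of a relation.
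\end{proof}

Let $Q$ be the projection onto $M_V^\perp$. Let $\cD$ be the linear span of the reproducing kernels of $H$ at the points of $V\cap\Omega$. It is dense in $M_V^\perp$, and $\cD\subset H^\infty$ because point evaluations are bounded on every $H^t$. Clearly
\begin{equation}\label{vac}
Qh_j=0,\qquad h_j^*\cD=0 .
\end{equation}

\subsection{Division with polynomial growth}
Put $\delta=|\rho|$, normalized so that $\delta\le1$ on $\Omega$. For $\beta>-1$, the space $\cO^{-\beta/2}(\Ob)$ is the weighted Bergman space of all holomorphic functions in $L^2(\Omega,\delta^\beta)$, with an equivalent norm \cite{Bea86}, \cite[Section 3]{EE15}. The mean value inequality on a polydisc with radii $c\delta,c\delta^{1/2},\dots,c\delta^{1/2}$ gives, for holomorphic $v$,
\begin{equation}\label{point}
|v(z)|^2\le c\,\delta(z)^{-\beta-d-1}\int_\Omega|v|^2\delta^\beta .
\end{equation}
A function on a bounded open set has polynomial growth if it is bounded by a constant times a negative power of the distance to the boundary.

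\begin{thm}\cite[Theorem 2]{Siu70}\label{siu}
Let $D$ be a bounded Stein open subset of a complex Euclidean space, and let $\phi_1,\dots,\phi_m$ be holomorphic near $\overline D$. If $v\in\sum_j\phi_j\cO(D)$ has polynomial growth, then $v=\sum_j\phi_jv_j$ with $v_j\in\cO(D)$ of polynomial growth.
\end{thm}

\begin{lem}\label{div}
There is an $L$ such that $\|(1-Q)v\|\le c\sum_j\|h_j^*v\|_L$ for all $v\in H^\infty$.
\end{lem}

\begin{proof}
Each $u\in M_V$ has polynomial growth by \eqref{point}, and lies in $\sum h_j\cO(\Omega)$ by Cartan's Theorem B. We claim that $u=\sum h_ju_j$ with $u_j$ of polynomial growth. For $W\subset\C^d$ this is Theorem \ref{siu}. In general, embed $W$ in a Euclidean space and take a submersive holomorphic retraction $\pi:U\to W$ of a Stein neighborhood \cite{DG60}. Choose a Stein open set $U'$ with $\Ob\subset U'\Subset U$, and put $D=U'\cap\pi^{-1}(\Omega)$. Then $D$ is bounded and Stein. The distance $\dist(z,\partial D)$ is at most a constant times $\delta(\pi(z))$ on $D$, and is comparable to $\delta(z)$ on $\Omega$. Apply Theorem \ref{siu} to $u\circ\pi$ and the $h_j\circ\pi$, and restrict to $\Omega$. This proves the claim.

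Thus the sets $\{u\in M_V:u=\sum h_ju_j,\ |u_j|\le i\delta^{-i}\}$, $i\in\mathbb N$, cover $M_V$. They are convex and symmetric, and they are closed by Montel's theorem. By Baire's theorem one of them contains a ball about $0$. So for some $L$ we can always take $\|u_j\|_{-L}\le c\|u\|$. Then
\[
|\langle u,v\rangle|=\Big|\sum_j\langle u_j,h_j^*v\rangle\Big|\le c\|u\|\sum_j\|h_j^*v\|_L,\qquad u\in M_V.\qedhere
\]
\end{proof}

\section{Properties of the number operator}

Consider words whose letters are the operators $h_j$ and $h_j^*$, each given weight $-\frac12$, and elements of $\cT^a$, $a\in\mathbb Z$, given weight $a$. For $w\in\frac12\mathbb Z$, let $\cF^w\subset\cT$ be the span of the words of total weight at most $w$. Let $\cE^w$ consist of the elements of $\cT$ that agree on $\cD$ with an element of $\cF^w$. By definition,
\[
(\cF^w)^*=\cF^w,\qquad \cF^{w'}\cF^{w}\subset\cF^{w'+w},\qquad \cF^{w'}\cE^w\subset\cE^{w'+w}.
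\]

\begin{lem}\label{weight}
(1) $[\cF^w,\cT^a]\subset\cF^{w+a-1/2}$.

(2) If $C\in\cT^a$ and $\sigma_a(C)$ vanishes on $Y$, then $C\in\cF^{a-1/2}$.

(3) On $\cD$, each $A\in\cE^w$ is a finite sum of terms $h^\alpha C$ with $C\in\cT^a$ and $a-|\alpha|/2\le w$. In particular, $QA=QC$ on $\cD$ for some $C\in\cT^{\lfloor w\rfloor}$.

(4) If $A\in\cE^w$, then $\|Au\|_{-w}\le c\|u\|$ for $u\in\cD$.
\end{lem}

\begin{proof}
By (P2), the commutator of two letters is a single letter whose weight is at most the sum of their weights. If one of the two is taken from some $\cT^a$, the weight drops by at least $\frac12$ more. This and the Leibniz rule give (1). Part (2) follows from Lemma \ref{geom}(1) and (P2).

For (3), move each letter $h_j$ in a word to the left and each letter $h_j^*$ to the right. The commutators produce shorter words of no greater weight. By induction on the length, the word is a sum of terms $h^\alpha C(h^\beta)^*$ of no greater weight. Now use \eqref{vac}.

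For (4) we may take $A\in\cF^w$. Then $A^*\Lambda^{-2w}A\in\cF^0$. By (3) there is a $C\in\cT^0$ with
\[
\|Au\|_{-w}^2=\langle A^*\Lambda^{-2w}Au,u\rangle=\langle Cu,u\rangle,\qquad u\in\cD.\qedhere
\]
\end{proof}

By Lemma \ref{geom}(2), at points of $Y$ the Hermitian matrices $\Gamma$ and $RR^*$ have orthogonal complementary ranges. So $\gamma=(\Gamma+RR^*)^{-1}$ exists on $Y$ and commutes with both, and
\begin{equation}\label{gamma}
\Gamma\gamma+\gamma RR^*=1\quad\text{on }Y.
\end{equation}
Choose a selfadjoint $m\times m$ matrix $G$ over $\cT^1$ whose symbol equals $\gamma$ on $Y$. The \emph{number operator} is
\[
N=hGh^*=\sum_{i,j}h_iG_{ij}h_j^*\in\cF^0 .
\]
By \eqref{vac}, $QN=0$ on $H^\infty$ and $N\cD=0$.

\begin{lem}\label{number}
(1) There is a matrix $E$ over $\cF^{-1/2}$ such that $h^*N=(N+1+E)h^*$.

(2) If $C\in\cT^a$ and $w=a-|\alpha|/2$, then $(N-|\alpha|)h^\alpha C\in\cE^{w-1/2}$.

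(3) If $A\in\cE^w$, then $N(N-1)\cdots(N-q)A\in\cE^{w-1/2}$ for all large $q$.
\end{lem}

\begin{proof}
(1) The $h_j^*$ commute with each other, so
\[
h_j^*N=Nh_j^*+\sum_kF_{jk}h_k^*,\qquad F_{jk}=\sum_i[h_j^*,h_iG_{ik}]\in\cT^0 .
\]
Since $h=0$ on $Y$, (P3) shows that $F$ has symbol $\Gamma\gamma$ on $Y$. Take a matrix $F'$ over $\cT^0$ with symbol $\gamma R$ on $Y$, and put $E=F+F'R^*-1$. The identity holds because $R^*h^*=0$. By \eqref{gamma} the symbol of $E$ vanishes on $Y$, so Lemma \ref{weight}(2) applies.

(2) Taking adjoints in (1) gives $[N,h_j]\in h_j+\cF^{-1}$. Also $[N,C]\in\cF^{a-1/2}$ by Lemma \ref{weight}(1). Hence $[N,h^\alpha C]\in|\alpha|h^\alpha C+\cF^{w-1/2}$. On $\cD$ this commutator equals $Nh^\alpha C$.

(3) Apply (2) to each term given by Lemma \ref{weight}(3).
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{proj}
Let $B\in\cT$ and $\varepsilon>0$. There is a polynomial of the form $\varphi(t)=(1-t)(1+t^2\psi(t))$, with $\psi$ a polynomial, such that $(Q-\varphi(N))B$ extends from $\cD$ to an operator of class $\cL^\varepsilon$ from $M_V^\perp$ to $H$.
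\end{prop}

\begin{proof}
Suppose that $A\in\cT$ and that the entries of the column $h^*A$ lie in $\cE^w$. By Lemma \ref{number}(1), for every polynomial $\chi$,
\begin{equation}\label{shift}
h^*\chi(N)A=\chi(N+1+E)h^*A\equiv\chi(N+1)h^*A\pmod{\cE^{w-1/2}} .
\end{equation}
In particular, the entries of $h^*\chi(N)A$ still lie in $\cE^w$. Now take $\chi(t)=\prod_{i=1}^{q+1}(1-t/i)$. Then $\chi(0)=1$, and $\chi(N+1)$ is a constant multiple of $N(N-1)\cdots(N-q)$. For large $q$, Lemma \ref{number}(3) shows that the entries of $h^*\chi(N)A$ lie in $\cE^{w-1/2}$.

Start from $A=B$ and repeat this step. For any integer $r$ we obtain a polynomial $\varphi$ with $\varphi(0)=1$ and $h_j^*\varphi(N)B\in\cE^{-r}$ for all $j$. By \eqref{shift} we may multiply $\varphi$ by $(1-t)(1-\varphi'(0)t)$, which puts it in the stated form.

Since $Q\varphi(N)=Q$, Lemma \ref{div} gives, for $u\in\cD$,
\[
\|(Q-\varphi(N))Bu\|=\|(1-Q)\varphi(N)Bu\|\le c\sum_j\big\|\Lambda^{L-r}\big(\Lambda^rh_j^*\varphi(N)B\big)u\big\| .
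\]
The operators in parentheses are bounded on $\cD$ by Lemma \ref{weight}(4). It remains to choose $r$ so large that $\Lambda^{L-r}\in\cL^\varepsilon$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

Fix $\varepsilon>0$. For integers $a\le0$, put $\cQ^a=Q\cT^aQ+\cL^\varepsilon$, a space of operators on $M_V^\perp$. We first compute products in these spaces and then estimate their singular values.

\begin{prop}\label{product}
Let $A\in\cT^a$ and $B\in\cT^b$, where $a,b\le0$ are integers. Then
\begin{equation}\label{prod}
QAQBQ\equiv Q\Big(AB-\sum_{i,j}[A,h_i]G_{ij}[h_j^*,B]\Big)Q\pmod{\cQ^{a+b-2}} .
\end{equation}
In particular, $\cQ^a\cQ^b\subset\cQ^{a+b}$, and $QAQBQ\equiv QABQ$ modulo $\cQ^{a+b-1}$.
\end{prop}

\begin{proof}
We compute on $\cD$. By Proposition \ref{proj}, $QAQB$ agrees modulo $\cL^\varepsilon$ with
\[
QA\varphi(N)B=QA(1-N)B+Q[A,N]\,\psi(N)\,N(1-N)B ,
\]
where we used $QN=0$. By \eqref{vac}, the first term is the right side of \eqref{prod}.

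In the second term, $[A,N]\in\cF^{a-1/2}$ and $\psi(N)\in\cF^0$. On $\cD$ we have $NB=\sum_ih_iC_i$ with $C_i=\sum_jG_{ij}[h_j^*,B]\in\cT^b$. So $(1-N)NB\in\cE^{b-1}$ by Lemma \ref{number}(2). The second term thus lies in $Q\cE^{a+b-3/2}$. By Lemma \ref{weight}(3) it defines an element of $\cQ^{a+b-2}$.

The last assertions hold because the sum in \eqref{prod} belongs to $\cT^{a+b-1}$.
\end{proof}

\begin{prop}\label{schatten}
If $a\ge1$ is an integer and $p>\max\{n/a,\varepsilon\}$, then $\cQ^{-a}\subset\cL^p$.
\end{prop}

\begin{proof}
We first show that $Q\Lambda^{-t}Q$ is of trace class for $t>n$. Choose an integer $b$ with $\beta=2b-2s>d$. Apply Lemma \ref{weight}(4) to $\Lambda^b\in\cF^b$ and to $h_j^{d+1}\Lambda^b\in\cF^{b-(d+1)/2}$. For $u\in\cD$ this gives
\[
\int_\Omega|\Lambda^bu|^2\delta^\beta+\sum_j\int_\Omega|h_j^{d+1}\Lambda^bu|^2\delta^{\beta-d-1}\le c\|u\|^2 .
\]
Using \eqref{point} for each integral, we get
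\[
|\Lambda^bu(z)|^2\le c\,\delta(z)^{-\beta}\big(\delta(z)+|h(z)|^2\big)^{-d-1}\|u\|^2 .
\]
Let $\{e_i\}\subset\cD$ be an orthonormal basis of $M_V^\perp$. Then $\sum_i|\Lambda^be_i(z)|^2$ is the squared norm of the functional $u\mapsto\Lambda^bu(z)$. Therefore
\[
\Tr(Q\Lambda^{-t}Q)=\sum_i\|\Lambda^be_i\|_{-b-t/2}^2\le c\sum_i\int_\Omega|\Lambda^be_i|^2\delta^{\beta+t}\le c\int_\Omega\frac{\delta^t}{(\delta+|h|^2)^{d+1}} .
\]
The last integrand is bounded away from $Y$. Near $x\in Y$, in the coordinates of Lemma \ref{geom}(1), the integral is at most a constant times
\[
\int_0^1\!\int_{\C^k}\frac{\delta^t\,d\zeta\,d\delta}{(\delta+|\zeta|^2)^{d+1}}=c\int_0^1\delta^{t-(d-k)-1}\,d\delta .
\]
This is finite, since $d-k=\dim_xV\le n<t$.

Put $Z=Q\Lambda^{-1}Q$. As $t>1$, Jensen's inequality gives $\langle\Lambda^{-1}e,e\rangle^t\le\langle\Lambda^{-t}e,e\rangle$ for unit vectors $e$. Summing over an eigenbasis of $Z$ in $M_V^\perp$ shows that $Z\in\cL^t$ for all $t>n$. Hence $Z^a\in\cL^p$.

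If $A\in\cT^{-a}$, then $QAQ\equiv Z^a\cdot Q\Lambda^aAQ$ modulo $\cQ^{-a-1}$ by Proposition \ref{product}. Thus $\cQ^{-a}\subset\cL^p+\cQ^{-a-1}$. Repeat this with $a+1,a+2,\dots$, and recall that $\cQ^{-a'}\subset\cL^\varepsilon$ for large $a'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Given $p$, take $\varepsilon<p$.

(1) Let $f,g\in\cO(\Ob)$. Since $g^*$ preserves $M_V^\perp$, we have $S_fS_g^*=Qfg^*Q$. Apply \eqref{prod} to $S_g^*S_f$. This gives
\begin{equation}\label{comm}
[S_g^*,S_f]\equiv QC_{f,g}Q\pmod{\cQ^{-2}},\qquad C_{f,g}=[g^*,f]-\sum_{i,j}[g^*,h_i]G_{ij}[h_j^*,f]\in\cT^{-1}.
\end{equation}
So $[S_g^*,S_f]\in\cQ^{-1}$, and (1) follows from Proposition \ref{schatten}.

(2) Grouping the factors in pairs gives
\begin{equation}\label{pairs}
[A_1,\dots,A_{2l}]=2^{-l}\sum_\tau\sgn(\tau)[A_{\tau(1)},A_{\tau(2)}]\cdots[A_{\tau(2l-1)},A_{\tau(2l)}] .
\end{equation}
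The $S_f$ commute with each other, and so do the $S_g^*$. Hence the operator \eqref{anti} equals
\begin{equation}\label{det}
(-1)^l\sum_{\mu,\tau}\sgn(\mu\tau)[S^*_{g_{\tau(1)}},S_{f_{\mu(1)}}]\cdots[S^*_{g_{\tau(l)}},S_{f_{\mu(l)}}],
\end{equation}
with $\mu,\tau$ running over the permutations of $\{1,\dots,l\}$. By \eqref{comm} and Proposition \ref{product}, it is congruent modulo $\cQ^{-l-1}$ to $QCQ$, where
\[
C\in\cT^{-l},\qquad \sigma_{-l}(C)=(-1)^l\,l!\,\det\big(\sigma_{-1}(C_{f_i,g_j})\big)_{i,j=1}^l .
\]
In particular it lies in $\cQ^{-l}$, hence in $\cL^p$ for $p>n/l$.

Now let $x\in Y$. By \eqref{gamma} and Lemma \ref{geom}(2), the columns of $1-\gamma\Gamma$ lie in $\operatorname{Ker}\Gamma$. Hence
\[
\xi\longmapsto\sum_{i,j}\gamma_{ij}\,(\xi,\db h_j)_x\,\db h_i
\]
is the orthogonal projection of $(T^{1,0}_xX)^*$ onto the span of the $\db h_i(x)$. Let $\pi_x$ be the complementary projection. By Lemma \ref{geom}(2) its rank is $\dim_xV-1\le n-1$. By (P3),
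\[
\sigma_{-1}(C_{f,g})(x)=(\pi_x\db f,\db g)_x .
\]
If $l\ge n$, the determinant above therefore vanishes on $Y$. Then $QCQ\in\cQ^{-l-1}$ by Lemma \ref{weight}(2) and (3). So \eqref{anti} lies in $\cL^p$ for $p>n/(l+1)$, and in particular in $\cL^1$.

Finally let $l>n$, where $n=0$ is now allowed. Write \eqref{anti} as $[A_1,\dots,A_{2l}]$. Let $B_i$ be the antisymmetric sum with $A_i$ omitted, and $B_{ij}$ the one with $A_i$ and $A_j$ omitted. Expanding by the first factor and by the last factor gives
\[
[A_1,\dots,A_{2l}]=\frac12\sum_i(-1)^{i-1}[A_i,B_i],\qquad B_i=\sum_{j\ne i}\pm A_jB_{ij}.
\]
If $n=0$, every $B_i$ has finite rank. If $n\ge1$, then $B_{ij}$ is either zero by \eqref{pairs} or, up to sign, a sum \eqref{anti} of length $l-1\ge n$. In both cases every $B_i$ is of trace class, so every $[A_i,B_i]$ has trace zero.
\end{proof}

\section{Sharpness for short antisymmetric sums}

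The proof in \cite{Din24} asserts that \eqref{anti} has order at most $-l-1$ for all $l\ge2$. As we have seen, its symbol of order $-l$ is an $l\times l$ determinant of a form of rank up to $n-1$. This need not vanish when $l<n$. The following direct computation is independent of the previous sections.

\begin{prop}\label{example}
Let $1\le l<n\le d$. Let $\Omega$ be the unit ball of $\C^d$, let $s=\frac12$, so that $H$ is the Hardy space, and let $V=\C^n\times\{0\}$. Then
\[
T=[S_{z_1},S_{z_1}^*,\dots,S_{z_l},S_{z_l}^*]\notin\cL^{n/l}.
\]
\end{prop}

\begin{proof}
The monomials $z^\alpha$ in $z_1,\dots,z_n$ form an orthogonal basis of $M_V^\perp$, and $\|z^\alpha\|^2$ is a constant times $\alpha!/(d-1+|\alpha|)!$. On homogeneous polynomials of degree $k\ge1$ we therefore have, for $i,j\le n$,
\[
S_{z_j}^*=\kappa\,\partial_j,\qquad [S_{z_j}^*,S_{z_i}]=\frac{\delta_{ij}-\kappa z_i\partial_j}{k+d},\qquad \kappa=\frac1{k+d-1}.
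\]
Insert this in \eqref{det}. Each product maps $z^\alpha$ to a multiple of itself. Moving all derivatives to the right changes that multiple by $O(k^{-l-1})$, uniformly in $|\alpha|=k$. For commuting variables,
\[
\det(\delta_{ij}-\kappa z_i\zeta_j)_{i,j\le l}=1-\kappa\sum_{i\le l}z_i\zeta_i .
\]
It follows that
\[
Tz^\alpha=\frac{(-1)^l\,l!}{(k+d)^l}\Big(1-\frac{\alpha_1+\dots+\alpha_l}{k}+O(k^{-1})\Big)z^\alpha .
\]
At least $ck^{n-1}$ monomials of degree $k$ have $\alpha_n\ge k/2$. Since $l<n$, their eigenvalues have modulus at least $ck^{-l}$ for large $k$. The series $\sum_kk^{n-1}(k^{-l})^{n/l}$ diverges, so $T\notin\cL^{n/l}$.
\end{proof}

For example, take $n=3$ and $l=2$. Then $T\notin\cL^{3/2}$, whereas \cite[Theorem 1.4(2)]{Din24} would give $T\in\cL^p$ for every $p>1$.

\end{document}
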